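\documentclass[12pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Non-convexity of annealed Lyapunov exponents for the
parabolic Anderson model in a voter medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda_p(\kappa)$ be the $p$-th annealed Lyapunov exponent of
\[
\partial_tu=\kappa\Delta u+\gamma\xi u\qquad\hbox{on }\Z^d,
\]
where $\xi$ is a voter model of density $\rho$. G\"artner, den Hollander
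and Maillard posed the problem of showing that $\lambda_p$ is convex in
$\kappa$, and hence decreasing. We show that both properties can fail. For
every $d\ge5$ and every $n$ there is an irreducible voter kernel, with
finite range and zero mean, for which $\lambda_p$ rises and falls at least
$n$ times. One kernel serves for all $p$ and $\rho$, provided that $\gamma$
is small. It is not symmetric, but can be taken arbitrarily close to a
symmetric kernel in total variation. The proof identifies the coefficient of
$\gamma^2$ in $\lambda_p(\kappa)$ for an arbitrary irreducible kernel.
\end{abstract}

\section{Introduction}\label{intro}

The parabolic Anderson model describes a population that diffuses in space
and reproduces at a rate set by a random medium; see \cite{CM} for
background. Three media made of particles have been studied in detail:
independent random walks \cite{GH}, the symmetric exclusion process
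\cite{GHM1}, and the voter model \cite{GHM2,MMS}. The first two are
reversible. The third is not, and it is the subject of this paper.

Let $q$ be the step distribution of an irreducible random walk on $\Z^d$.
In the voter model $\xi_t\in\{0,1\}^{\Z^d}$ with kernel $q$, each site $x$
adopts the value at $x+y$ at rate $q(y)$. In a configuration $\zeta$, the
site $x$ therefore flips at rate
\begin{equation}\label{rate}
c(x,\zeta)=\sum_yq(y)1\{\zeta(x+y)\ne\zeta(x)\}\le1 .
\end{equation}
The initial values $\xi_0(x)$ are independent Bernoulli variables with mean
$\rho\in(0,1)$. We write $\E$ for the expectation over the medium. Given
$\kappa\ge0$ and $\gamma>0$, consider
\begin{equation}\label{pam}
\partial_tu(t,x)=\kappa\Delta u(t,x)+\gamma\xi_t(x)u(t,x),\qquad u(0,x)=1,
\end{equation}
where $\Delta f(x)=\sum_{|y|=1}(f(x+y)-f(x))$. The Feynman--Kac formula gives
\begin{equation}\label{FK}
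u(t,0)=\E_0\exp\bigg\{\gamma\int_0^t\xi_{t-s}(X_s)\,ds\bigg\},
\end{equation}
where $\E_0$ averages over an independent walk $X$ with generator
$\kappa\Delta$ and $X_0=0$. The annealed Lyapunov exponents are
\begin{equation}\label{lyap}
\lambda_p(\kappa)=\lim_{t\to\infty}\frac1{pt}\log\E\,u(t,0)^p,
\qquad p=1,2,\dots
\end{equation}

G\"artner, den Hollander and Maillard \cite{GHM2} proved that these limits
exist, and that they are unchanged if the voter model starts from its
equilibrium of density $\rho$. For kernels with zero mean and finite
variance they found that $\lambda_p\equiv\gamma$ when $d\le4$, whereas
\[
\lambda_p(\kappa)>\rho\gamma,\qquad
\lim_{\kappa\to\infty}\lambda_p(\kappa)=\rho\gamma\qquad\hbox{when }d\ge5 .
\]
The dividing dimension comes from the occupation time large deviations of
Bramson, Cox and Griffeath \cite{BCG}. Maillard, Mountford and Sch\"opfer
\cite{MMS} took this dichotomy further and related it to strong transience
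of the kernel.

These results do not describe the curve $\kappa\mapsto\lambda_p(\kappa)$ for
$d\ge5$. In the reversible media of \cite{GH,GHM1}, the Rayleigh--Ritz
formula presents $\lambda_p$ as a supremum of affine functions of $\kappa$,
so it is convex. That formula is not available for the voter model, and one
of the open problems listed in \cite[Section 1]{GHM2} is to show that
$\lambda_p$ is convex on $[0,\infty)$ in this case too. Together with the
facts above, convexity would imply that $\lambda_p$ is strictly decreasing.
This would agree with the Pascal principle for independent symmetric traps
\cite{MOBC,DGRS}, by which a particle does best when it stays at rest.

We answer the question in the negative, within the class of kernels with zero
mean and finite variance considered in \cite{GHM2}. For deterministic
time-periodic potentials it is known that the growth rate need not be
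monotone in the diffusion constant \cite{HMP}. Here the effect is produced
by the voter dynamics itself, which is homogeneous in space and time.

\section{Main theorems}\label{th}

The first theorem gives the counterexample.

\begin{theorem}\label{th-1}
Let $d\ge5$, $n\ge1$ and $\delta>0$. There are numbers
$0<\kappa_0<\kappa_1<\dots<\kappa_{2n}$ and a finitely supported irreducible
kernel $q$ on $\Z^d$ with
\begin{equation}\label{class}
q(0)=0,\qquad\sum_xxq(x)=0,\qquad\sum_x|q(x)-q(-x)|<\delta,
\end{equation}
for which the following holds. For every $\rho\in(0,1)$ and every integer
$p\ge1$ there is $\gamma_0>0$ such that
\begin{equation}\label{osc}
\min_{i\ {\rm odd}}\lambda_p(\kappa_i)>\max_{i\ {\rm even}}\lambda_p(\kappa_i)
\qquad\hbox{for all }0<\gamma<\gamma_0 .
\end{equation}
In particular, $\lambda_p$ is neither convex nor monotone in $\kappa$.
\end{theorem}

We deduce it from an expansion in $\gamma$. Throughout, $dk$ is normalized
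Lebesgue measure on $[-\pi,\pi]^d$. Put
\[
\psi(k)=1-\sum_yq(y)e^{ik\cdot y},\qquad
\omega(k)=2\sum_{i=1}^d(1-\cos k_i),
\]
and
\begin{equation}\label{GI}
G=\int\frac{dk}{\re\psi(k)},\qquad
I(\kappa)=\int\re\bigg(\frac1{\psi(k)+\kappa\omega(k)}\bigg)\frac{dk}{\re\psi(k)} .
\end{equation}
By Lemma \ref{walk}, $(\re\psi)^{-2}$ is integrable for $d\ge5$, so both
integrals converge absolutely.

\begin{theorem}\label{th-2}
Let $d\ge5$ and let $q$ be any irreducible kernel. For every $\kappa>0$,
$\rho\in(0,1)$ and integer $p\ge1$,
\begin{equation}\label{exp}
\lim_{\gamma\downarrow0}\frac{\lambda_p(\kappa)-\rho\gamma}{\gamma^2}
=\frac{\rho(1-\rho)}{G}\,I(\kappa).
\end{equation}
\end{theorem}

No symmetry or moment assumption is made in Theorem \ref{th-2}. Its proof
bounds the upper and lower limits in (\ref{lyap}) separately, so it does not
depend on the existence result of \cite{GHM2}. The right hand side of
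(\ref{exp}) is the integrated covariance of the medium seen from the walk.
For a walk at rest, the corresponding variance asymptotics are due to Cox and
Griffeath \cite{CG}. The work here lies in the order of the limits, since
$t\to\infty$ is taken before $\gamma\downarrow0$.

If $q$ is symmetric, then $\psi$ is real and nonnegative, and $I$ is strictly
decreasing and strictly convex. So the asymmetry in Theorem \ref{th-1} cannot
be removed by our method. We do not decide whether $\lambda_p$ is convex
under the additional assumption that $q$ is exactly symmetric.

The idea of the construction is as follows. Most steps of $q$ are along the
first axis and have a small bias. Long intervals of equal values then travel
along each line in that direction, and a resting particle sees each of them
only once. Rare oblique steps place a shifted copy of the pattern on a
neighbouring line. A particle that changes line at the right time meets the
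same interval again. Thus $I$ has a peak where $1/\kappa$ is comparable to
the delay of the copy, and $n$ well separated delays give $n$ peaks. A still
rarer long step cancels the mean of $q$ and barely changes $I$.

Section \ref{mom} contains estimates on occupation times of the voter model.
Theorem \ref{th-2} is proved in Section \ref{weak}, and Theorem \ref{th-1}
in Section \ref{example}. Two standard lemmas are proved in the Appendix.

\section{Exponential moments of weighted occupation times}\label{mom}

We first bound the exponential moment of an occupation time in terms of an
integrated flip rate. We then bound the flip rate, uniformly in the initial
configuration. From now on $d\ge5$.

Let $P_t(x)$ be the law at time $t$ of the rate one walk with steps $q$,
started at $0$. We write $\|\cdot\|_r$ for the norm of $\ell^r(\Z^d)$, and
$\langle f,g\rangle=\sum_xf(x)g(x)$. By Lemma \ref{walk},
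\begin{equation}\label{K}
K=\int_0^\infty\|P_t\|_2\,dt<\infty .
\end{equation}
The next lemma uses the martingale decomposition of occupation times, a
method that goes back to Kipnis \cite{Kipnis} for the exclusion process.

\begin{lemma}\label{mart}
Let $w_s(x)$, $0\le s\le t$, be deterministic measurable real weights with
$\|w_s\|_1\le W$. Define $\varphi_s=\int_s^tw_r*P_{r-s}\,dr$ and
\[
A=\int_0^t\langle w_s,\xi_s-\rho\rangle\,ds,\qquad
Q=\int_0^t\sum_x\varphi_s(x)^2c(x,\xi_s)\,ds .
\]
For $a\ge0$ put $g(a)=\frac12a^2e^{aWK}$. Then
\begin{equation}\label{mart-1}
\E\exp\{aA-g(a)Q\}\le\exp\{a^2W^2K^2/8\},
\end{equation}
and consequently
\begin{equation}\label{mart-2}
\E e^{aA}\le\exp\{g(a)W^2K^2(t+1)\}.
\end{equation}
\end{lemma}

\begin{proof}
By Young's inequality, $\|\varphi_s\|_\infty\le\|\varphi_s\|_2\le WK$ and
$\|\varphi_s\|_1\le Wt$. For each $x$, the process
\[
M^x_s=\xi_s(x)-\xi_0(x)-\int_0^s\sum_yq(y)\big(\xi_r(x+y)-\xi_r(x)\big)dr
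\]
is a compensated sum of jumps of size $\pm1$ which occur at rate
$c(x,\xi_s)$. Distinct sites never flip simultaneously. We have $\varphi_t=0$
and, for almost every $s$,
\[
\partial_s\varphi_s=-w_s-(q*\varphi_s-\varphi_s).
\]
Integrate $\varphi_s(x)(\xi_s(x)-\rho)$ by parts and sum over $x$. The terms
that come from the two generators cancel, leaving
\[
A=\langle\varphi_0,\xi_0-\rho\rangle+M,\qquad
M=\sum_x\int_0^t\varphi_s(x)\,dM^x_s .
\]
All sums converge absolutely in $L^1$, by the bound on $\|\varphi_s\|_1$.

Since $e^z-1-z\le\frac12z^2e^{|z|}$, the exponential martingale of a jump
process gives
\[
\E\big[\exp\{aM-g(a)Q\}\,\big|\,\xi_0\big]\le1 .
\]
This holds first with $M$ and $Q$ restricted to finitely many sites, and then
in general by Fatou's lemma. Hoeffding's inequality \cite{Hoeffding} gives
\[
\E\exp\{a\langle\varphi_0,\xi_0-\rho\rangle\}\le\exp\{a^2\|\varphi_0\|_2^2/8\},
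\]
and (\ref{mart-1}) follows. For (\ref{mart-2}), use $Q\le W^2K^2t$.
\end{proof}

The bound $c\le1$ loses a constant factor, which we need to recover. Define
\begin{equation}\label{V}
\bar c=\frac{2\rho(1-\rho)}G,\qquad
V(x,\zeta)=c(x,\zeta)-\bar c-\frac{2(1-2\rho)}G\big(\zeta(x)-\rho\big).
\end{equation}
Let $\E^\zeta$ denote expectation for the voter model started from $\zeta$.

\begin{lemma}\label{flip}
We have
\[
\limsup_{R\to\infty}\ \sup_{x,\zeta}\E^\zeta V(x,\xi_R)\le0 .
\]
\end{lemma}

\begin{proof}
By translation invariance we may take $x=0$. Write
\[
m_r(z)=\sum_yP_r(y-z)\zeta(y),\qquad m=m_R(0)=\E^\zeta\xi_R(0).
\]
By duality \cite[Chapter V]{Liggett}, $\E^\zeta c(0,\xi_R)$ is the
probability that $\zeta(Y_R)\ne\zeta(Y'_R)$. Here $Y$ and $Y'$ are coalescing
rate one walks with steps $q$, $Y_0=0$, and $Y'_0$ has law $q$.

Let $\pi_L$ be the probability that the walks have not met by time $L$. Until
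they meet, their difference is a walk with steps
$\frac12(q(y)+q(-y))$. The discrete time walk with these steps visits its
starting point $G$ times on average, so its escape probability is $1/G$. By
the symmetry of this walk, $\pi_L\downarrow1/G$ as $L\to\infty$.

Fix $L<R$, and suppose that the walks are at $z\ne z'$ at time $L$. They see
the same value if they meet later. Hence the conditional probability that
$\zeta(Y_R)\ne\zeta(Y'_R)$ is at most its value for independent walks, namely
\[
m_{R-L}(z)\big(1-m_{R-L}(z')\big)+m_{R-L}(z')\big(1-m_{R-L}(z)\big).
\]
By Lemma \ref{walk}(iii), $m_{R-L}(z)-m\to0$ as $R\to\infty$, for each fixed
$z$ and uniformly in $\zeta$. The law of $(Y_L,Y'_L)$ depends on neither $R$
nor $\zeta$. Dominated convergence therefore gives
\[
\limsup_{R\to\infty}\ \sup_\zeta\Big(\E^\zeta c(0,\xi_R)-2\pi_L\,m(1-m)\Big)\le0 .
\]
Letting $L\to\infty$, we may replace $\pi_L$ by $1/G$. It remains to use
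$m(1-m)\le\rho(1-\rho)+(1-2\rho)(m-\rho)$.
\end{proof}

\section{Lyapunov exponents at weak coupling}\label{weak}

In this section we prove Theorem \ref{th-2}. Fix $\kappa>0$, and let
$X^1,\dots,X^p$ be independent copies of $X$. By (\ref{FK}),
\begin{equation}\label{A}
\E\,u(t,0)^p=e^{p\rho\gamma t}\,\E\otimes\E_0\,e^{\gamma A_t},\qquad
A_t=\sum_{i=1}^p\int_0^t\big(\xi_s(X^i_{t-s})-\rho\big)ds .
\end{equation}

\subsection{Upper bound}

Lemma \ref{mart} reduces a second order estimate for $A_t$ to a first order
estimate for the integrated flip rate. The following notation keeps track of
first order estimates. For a family $Z=(Z_t)$ with $|Z_t|\le Ct$, put
\[
\Lambda_Z(\beta)=\limsup_{t\to\infty}\frac1t\log\E\otimes\E_0\,e^{\beta Z_t},
\qquad \m(Z)=\lim_{\beta\downarrow0}\frac{\Lambda_Z(\beta)}\beta .
\]
The limit exists because the ratio is nondecreasing in $\beta$, by Jensen's
inequality. The functional $\m$ is positively homogeneous, and the
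Cauchy--Schwarz inequality gives
\begin{equation}\label{sub}
\m(Z+Z')\le\m(Z)+\m(Z').
\end{equation}

Given the walks, $A_t$ has the form considered in Lemma \ref{mart}, with
$w_s=\sum_i\delta_{X^i_{t-s}}$ and $W=p$. For these weights
$\varphi_s=f_{t-s}$, where
\[
f_s(x)=\sum_{i=1}^p\int_0^sP_r(x-X^i_{s-r})\,dr,\qquad\|f_s\|_2\le pK .
\]
Let $Q_t$ be the corresponding variable $Q$, and let
$S_t=\int_0^t\|f_s\|_2^2\,ds$.

\begin{lemma}\label{S}
We have $\m(S)\le pI(\kappa)$.
\end{lemma}

\begin{proof}
Take $0<L<R\le s$ and put $f^i_s=\int_0^LP_r(\cdot-X^i_{s-r})\,dr$. Then
\begin{equation}\label{S-1}
\|f_s\|_2^2\le\sum_{i,j}\langle f^i_s,f^j_s\rangle
+2p^2K\int_L^\infty\|P_r\|_2\,dr .
\end{equation}
We condition on all the walks up to time $s-R$.

The term $\|f^i_s\|_2^2$ depends only on $(X^i_{s-r}-X^i_s)_{r\le L}$. This
process is independent of the conditioning and has the law of
$(X_r)_{r\le L}$. By Parseval's identity,
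\[
0\le\E_0\big\langle P_r(\cdot-X_r),P_{r'}(\cdot-X_{r'})\big\rangle
=\int\exp\big\{-r\psi-r'\overline\psi-\kappa|r-r'|\omega\big\}\,dk .
\]
Integrating over all $r,r'\ge0$, we find that the conditional mean of
$\|f^i_s\|_2^2$ is at most
\[
\int2\re\bigg(\int_0^\infty e^{-2r\re\psi}dr
\int_0^\infty e^{-u(\psi+\kappa\omega)}du\bigg)dk=I(\kappa).
\]

Now let $i\ne j$. For each $z'$ we have
$\sum_z\langle P_r(\cdot-z),P_{r'}(\cdot-z')\rangle=1$. For $r\le L$, the
conditional probability that $X^i_{s-r}$ equals a given site is at most
$\int e^{-\kappa(R-L)\omega}dk$. The two walks are conditionally independent,
so the conditional mean of $\langle f^i_s,f^j_s\rangle$ is at most
$L^2\int e^{-\kappa(R-L)\omega}dk$. This tends to zero as $R\to\infty$,
because $\kappa>0$.

Given $\delta>0$, choose first $L$ and then $R$ large. By (\ref{S-1}), the
conditional mean of $\|f_s\|_2^2$ is at most $pI(\kappa)+\delta$ for all
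$s\ge R$. Lemma \ref{block} gives $\m(S)\le pI(\kappa)+\delta$.
\end{proof}

By (\ref{V}) we have $Q_t=\bar c\,S_t+U_t+U'_t$, where
\[
U_t=\int_0^t\sum_x\varphi_s(x)^2V(x,\xi_s)\,ds,\qquad
U'_t=\frac{2(1-2\rho)}G\int_0^t\langle\varphi_s^2,\xi_s-\rho\rangle\,ds .
\]
The weights $\varphi_s^2$ are independent of the medium, and
$\|\varphi_s^2\|_1\le p^2K^2$. Applying (\ref{mart-2}) conditionally on the
walks gives $\Lambda_{U'}(\beta)\le C\beta^2$ for $0<\beta\le1$. Hence
$\m(U')\le0$.

For $U$, let $\F_s$ be generated by $(\xi_r)_{r\le s}$ and the entire paths
of the walks. Given $\delta>0$, Lemma \ref{flip} and the Markov property
provide $R$ such that, for $s\ge R$, the integrand of $U_t$ at time $s$ has
conditional mean at most $\delta p^2K^2$ given $\F_{s-R}$. The integrand is
also bounded, uniformly in $t$. Lemma \ref{block} gives $\m(U)\le0$. By
(\ref{sub}) and Lemma \ref{S},
\begin{equation}\label{mQ}
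\m(Q)\le\bar c\,pI(\kappa).
\end{equation}

Let $\theta>1$ and write
\[
e^{\gamma A_t}=\Big(e^{\theta\gamma A_t-g(\theta\gamma)Q_t}\Big)^{1/\theta}
\Big(e^{g(\theta\gamma)Q_t/(\theta-1)}\Big)^{(\theta-1)/\theta}.
\]
H\"older's inequality and (\ref{mart-1}) yield
\[
\Lambda_A(\gamma)\le\frac{\theta-1}\theta\,
\Lambda_Q\Big(\frac{g(\theta\gamma)}{\theta-1}\Big).
\]
As $\gamma\downarrow0$ we have $g(\theta\gamma)\sim\theta^2\gamma^2/2$. Thus
(\ref{A}) and (\ref{mQ}) give
\[
\limsup_{\gamma\downarrow0}\frac{\lambda_p(\kappa)-\rho\gamma}{\gamma^2}
\le\frac\theta{2p}\,\m(Q)\le\theta\,\frac{\rho(1-\rho)}G\,I(\kappa).
\]
The upper bound in (\ref{exp}) follows on letting $\theta\downarrow1$.

\subsection{Lower bound}

Here we average over the initial values exactly, and apply Jensen's
inequality to the remaining randomness. Since $\E u^p\ge(\E u)^p$, it is
enough to treat $p=1$.

In the graphical construction of the voter model \cite{Liggett}, we have
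$\xi_{t-s}(X_s)=\xi_0(Z_s)$, where $Z_s$ is the ancestor at time $0$ of the
site $X_s$ at time $t-s$. The ancestral lines are coalescing rate one walks
with steps $q$, independent of $\xi_0$. Let $\ell_z$ be the Lebesgue measure
of $\{s\le t:Z_s=z\}$, and put
\[
F(a)=\log\big((1-\rho)e^{-\rho a}+\rho e^{(1-\rho)a}\big).
\]
Then
\begin{equation}\label{low-1}
\log\E\otimes\E_0\,e^{\gamma A_t}
=\log\E\otimes\E_0\exp\Big\{\sum_zF(\gamma\ell_z)\Big\}
\ge\E\otimes\E_0\sum_zF(\gamma\ell_z).
\end{equation}
The function $F$ is nonnegative and convex, with $F(0)=0$. It is therefore
superadditive on $[0,\infty)$. Also $F(a)\sim\frac12\rho(1-\rho)a^2$ as
$a\to0$.

Fix $L>0$ and $\delta\in(0,1)$. For $1\le j\le\lfloor t/L\rfloor-1$, let
$\ell_{z,j}\le L$ be the part of $\ell_z$ that comes from
$s\in[(j-1)L,jL)$. If $\gamma$ is small enough, independently of $t$, then
\begin{equation}\label{low-2}
\sum_zF(\gamma\ell_z)\ge\sum_{j}\sum_zF(\gamma\ell_{z,j})
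\ge(1-\delta)\frac{\rho(1-\rho)}2\gamma^2\sum_j\sum_z\ell_{z,j}^2 .
\end{equation}
Moreover,
\[
\sum_z\ell_{z,j}^2=2\iint_{(j-1)L\le s<s'<jL}1\{Z_s=Z_{s'}\}\,ds\,ds' .
\]

Consider the ancestral lines belonging to $s$ and to $s'=s+u$. When the
second line starts, their difference has characteristic function
$e^{-u(\psi+\kappa\omega)}$. Let $h_L(u)$ be the probability that they meet
within a further time $L$. As $s'\le t-L$, the probability that
$Z_s=Z_{s'}$ is at least $h_L(u)$. From (\ref{low-1}) and (\ref{low-2}) we get
\begin{equation}\label{low-3}
\liminf_{\gamma\downarrow0}\frac{\lambda_1(\kappa)-\rho\gamma}{\gamma^2}
\ge\rho(1-\rho)\int_0^L\Big(1-\frac uL\Big)h_L(u)\,du .
\end{equation}
Two lines at difference $z$ eventually meet with probability
$G^{-1}\int\cos(k\cdot z)(\re\psi)^{-1}dk$, which is the ratio of the Green
function of the symmetrized walk at $z$ and at $0$. Hence
\[
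h_L(u)\uparrow\frac1G\int\frac{\re e^{-u(\psi+\kappa\omega)}}{\re\psi}\,dk
\qquad(L\to\infty).
\]
By monotone convergence and Fubini's theorem, the integral in (\ref{low-3})
tends to $I(\kappa)/G$. This completes the proof of Theorem \ref{th-2}.
\qed

\section{Kernels with oscillating exponents}\label{example}

In this section we prove Theorem \ref{th-1}. The constant $G$ does not depend
on $\kappa$. By Theorem \ref{th-2}, it is therefore enough to find a finitely
supported irreducible kernel that satisfies (\ref{class}) and
\begin{equation}\label{oscI}
\min_{i\ {\rm odd}}I(\kappa_i)>\max_{i\ {\rm even}}I(\kappa_i).
\end{equation}
We first obtain (\ref{oscI}) for a kernel with nonzero mean.

\subsection{A family of kernels and its scaling limit}

Write $k=(k_1,k')$ with $k'=(k_2,\dots,k_d)$, and
$\omega(k)=2(1-\cos k_1)+\omega'(k')$. Let $dk'$ be normalized Lebesgue
measure on $[-\pi,\pi]^{d-1}$. Fix $v\in(0,1)$, $\eta\in(0,\frac12]$ and an
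integer $N\ge2$. For an integer $T\ge2$, let $\nu$ be the finitely supported
symmetric probability on $\Z^d$ with characteristic function
\begin{equation}\label{nu}
\widehat\nu(k)=(1-\eta)\prod_{i=2}^d\Big(\frac{1+\cos k_i}2\Big)^T
+\frac\eta n\sum_{j=1}^n\cos(k_2-N^jTk_1).
\end{equation}
The second term represents the oblique steps $\pm(e_2-N^jTe_1)$. Put
$\eps=T^{-3/2}$ and
\begin{equation}\label{qT}
q_T=(1-\eps)\Big(\frac{1+v}2\,\delta_{e_1}+\frac{1-v}2\,\delta_{-e_1}\Big)+\eps\nu .
\end{equation}
This kernel charges all the vectors $\pm e_i$, so it is irreducible. Its
symbol is
\[
\psi(k)=(1-\eps)(1-\cos k_1-iv\sin k_1)+\eps\big(1-\widehat\nu(k)\big).
\]
Let $I_T$ be the function (\ref{GI}) for $q_T$, and set
\[
\chi(\theta,k')=\frac1n\sum_{j=1}^n\cos(k_2-N^j\theta),\qquad\theta\in\R .
\]

\begin{proposition}\label{limit}
For every $b>0$,
\begin{equation}\label{Phi}
\lim_{T\to\infty}2v\eps\,I_T\Big(\frac{vb}T\Big)=\Phi(b):=
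\int\!\!\int_\R\frac{b\omega'}{\pi\big((b\omega')^2+\theta^2\big)}\,
\frac{d\theta\,dk'}{1-\eta\chi(\theta,k')} .
\end{equation}
\end{proposition}

\begin{proof}
Constants $C$ in this proof do not depend on $T$ or $k$. Put $\kappa=vb/T$
and $z=\psi+\kappa\omega$. Then $\im z=-(1-\eps)v\sin k_1$ and
\begin{equation}\label{rez}
\re z=(1-\eps+2\kappa)(1-\cos k_1)+\eps(1-\widehat\nu)+\kappa\omega' .
\end{equation}
All three terms are nonnegative. We have $\eps\le\frac12$ and
\[
(1-\cos k_1)^2+\sin^2k_1=2(1-\cos k_1)\ge4k_1^2/\pi^2,
\]
so that
\begin{equation}\label{modz}
|z|^2\ge(\kappa\omega')^2+v^2k_1^2/\pi^2 .
\end{equation}
Let $W_T=\eps/\re\psi$. The product in (\ref{nu}) is at most its value for
$T=1$, and each cosine in the sum is at most one. Hence
\begin{equation}\label{W}
W_T(k)\le\frac1{1-\widehat\nu(k)}\le\frac C{|k'|^2}.
\end{equation}
The last bound is integrable, since $d-1\ge3$. Now write
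\[
\eps I_T(\kappa)=\int W_T\,\frac{\re z}{|z|^2}\,dk=J_1+J_2+J_3,
\]
according to the three terms of (\ref{rez}).

By (\ref{modz}), $J_1\le C\int W_T\,dk$. For $k_1\ne0$ we have $W_T(k)\to0$.
So $J_1\to0$ by (\ref{W}) and dominated convergence.

For $J_2$ we use $W_T(1-\widehat\nu)\le1$ and (\ref{modz}). They give
\[
J_2\le\eps\int\frac{dk}{(\kappa\omega')^2+v^2k_1^2/\pi^2}
\le\frac{C\eps}\kappa\int\frac{dk'}{\omega'}\le CT^{-1/2}.
\]

In $J_3$ we substitute $k_1=\theta/T$ and obtain
\[
J_3=\frac1{2\pi}\int\!\!\int_{|\theta|\le\pi T}
W_T\,\frac{vb\omega'}{|Tz|^2}\,d\theta\,dk' .
\]
Fix $\theta\in\R$ and $k'\ne0$. Since $T\eps\to0$, we have
$Tz\to v(b\omega'-i\theta)$. Since $T^2\eps\to\infty$ and the product in
(\ref{nu}) tends to zero, we also have
\[
\frac1{W_T}=\frac{1-\eps}\eps\Big(1-\cos\frac\theta T\Big)+1-\widehat\nu
\longrightarrow1-\eta\chi(\theta,k').
\]
By (\ref{modz}) and (\ref{W}), the integrand is at most
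\[
\frac C{|k'|^2}\cdot\frac{b\omega'}{(b\omega')^2+\theta^2}.
\]
This is integrable, because the second factor has integral $\pi$ in $\theta$.
Dominated convergence gives $J_3\to\Phi(b)/(2v)$.
\end{proof}

\subsection{Choice of the parameters}

To first order in $\eta$, the function $\Phi-1$ is a sum of $n$ bumps, one
for each oblique step. Let
\[
H(s)=\int\cos(k_2)\,e^{-s\omega'(k')}\,dk' .
\]
This is the probability that the walk with generator $\Delta$ on $\Z^{d-1}$,
started at the origin, is at a given neighbour of the origin at time $s$.
Thus $H\ge0$, $H(1)>0$, and $H(s)\to0$ both as $s\to0$ and as $s\to\infty$.

The measure in (\ref{Phi}) is a probability measure, under which $\theta$ has
the Cauchy law of scale $b\omega'$ given $k'$. The mean of
$\cos(k_2-N^j\theta)$ under it is therefore $H(N^jb)$. Since
\[
0\le\frac1{1-\eta\chi}-1-\eta\chi=\frac{\eta^2\chi^2}{1-\eta\chi}\le2\eta^2,
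\]
we obtain
\begin{equation}\label{bumps}
0\le\Phi(b)-1-\frac\eta n\sum_{j=1}^nH(N^jb)\le2\eta^2\qquad(b>0).
\end{equation}

Choose $N$ so large that $H(s)\le H(1)/(2n)$ whenever
$s\notin(N^{-1/2},N^{1/2})$. Choose $\eta<H(1)/(4n)$ and
$v<\min\{1,\delta/8\}$. Put
\[
b_i=N^{-n+(i-1)/2},\qquad i=0,1,\dots,2n .
\]
If $i$ is odd, then $N^jb_i=1$ for some $j\in\{1,\dots,n\}$, and
(\ref{bumps}) gives
\[
\Phi(b_i)\ge1+\frac{\eta H(1)}n .
\]
If $i$ is even, then no $N^jb_i$ lies in $(N^{-1/2},N^{1/2})$, and
(\ref{bumps}) gives
\[
\Phi(b_i)\le1+\frac{\eta H(1)}{2n}+2\eta^2<1+\frac{\eta H(1)}n .
\]
By Proposition \ref{limit}, we can fix $T$ so large that (\ref{oscI}) holds
for the kernel $q_T$ at the points $\kappa_i=vb_i/T$.

\subsection{Centering the kernel}

It remains to arrange (\ref{class}). The mean of $q_T$ is $\mu e_1$, where
$\mu=(1-\eps)v$. For an integer $M\ge1$, put
\[
q_{T,M}=(1-\alpha)q_T+\alpha\,\delta_{-Me_1},\qquad
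\alpha=\frac\mu{M+\mu}\le\frac12 .
\]
This kernel is finitely supported and irreducible, and it has mean zero. As
$M\to\infty$, its symbol $\psi_M$ converges uniformly to the symbol $\psi$ of
$q_T$. Also $\re\psi_M\ge\frac12\re\psi$. The integrand defining
$I(\kappa)$ for $q_{T,M}$ is therefore bounded by $4(\re\psi)^{-2}$, which is
integrable because $d\ge5$. By dominated convergence, (\ref{oscI}) holds for
$q_{T,M}$ when $M$ is large. Fix such an $M$ with $\alpha<\delta/8$.

Finally, let $a=1-q_{T,M}(0)\ge1-\eps\ge\frac12$, and let $q$ be $q_{T,M}$
conditioned on a nonzero step. Its symbol is $\psi_M/a$. So the value of $I$
for $q$ at $\kappa/a$ is $a^2$ times the value of $I$ for $q_{T,M}$ at
$\kappa$. Hence $q$ satisfies (\ref{oscI}) at the points $\kappa_i/a$. It is
finitely supported and irreducible, it has mean zero, and $q(0)=0$. Moreover,
\[
\sum_x|q(x)-q(-x)|\le\frac{2v+2\alpha}a<\delta .
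\]
This proves Theorem \ref{th-1}.
\qed

\section{Appendix}

We collect the two standard results used above.

\subsection{An exponential bound by blocking}

\begin{lemma}\label{block}
Let $(D_s)_{s\le t}$ be progressively measurable for a filtration $(\F_s)$,
with $|D_s|\le B$. Suppose that $E[D_s\mid\F_{s-R}]\le a$ for $R\le s\le t$,
where $a\ge0$ and $R>0$. Then, for every $\beta\ge0$,
\[
\log E\exp\bigg\{\beta\int_0^tD_s\,ds\bigg\}
\le(\beta a+\beta^2B^2R)\,t+2\beta BR .
\]
\end{lemma}

\begin{proof}
For $1\le j\le\lfloor t/R\rfloor-1$, put $Z_j=\int_{jR}^{(j+1)R}D_s\,ds$.
The rest of the integral is at most $2BR$. The variable $Z_j$ is
$\F_{(j+1)R}$-measurable, with $|Z_j|\le BR$ and
$E[Z_j\mid\F_{(j-1)R}]\le aR$. Hoeffding's lemma \cite{Hoeffding} gives
\[
E\big[e^{2\beta Z_j}\,\big|\,\F_{(j-1)R}\big]
\le\exp\{2\beta aR+2\beta^2B^2R^2\}.
\]
Iterate this bound along the even indices and along the odd indices, and
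combine the two estimates by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Estimates on random walks}

\begin{lemma}\label{walk}
Let $q$ be irreducible on $\Z^d$. There are $c,C>0$ such that:
\begin{itemize}
\item[(i)] $\re\psi(k)\ge c|k|^2$ on $[-\pi,\pi]^d$;
\item[(ii)] $\|P_t\|_2\le C(1+t)^{-d/4}$ for all $t\ge0$;
\item[(iii)] $\|P_{R-L}(\cdot-z)-P_R\|_1\to0$ as $R\to\infty$, for fixed
$L\ge0$ and $z\in\Z^d$.
\end{itemize}
\end{lemma}

\begin{proof}
There is a finite subset $S$ of the support of $q$ such that each $e_j$ is an
integer combination of elements of $S$. Therefore
\[
|1-e^{ik_j}|^2\le C\sum_{y\in S}|1-e^{ik\cdot y}|^2\le C'\re\psi(k),
\]
which gives (i). Part (ii) follows from (i) and
$\|P_t\|_2^2=\int e^{-2t\re\psi}dk$.

If $q(z)>0$, the number of steps equal to $z$ up to time $t$ is Poisson with
mean $tq(z)$, and is independent of the other steps. The total variation
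distance between this Poisson law and its shift by one tends to zero. Hence
$\|P_t(\cdot-z)-P_t\|_1\to0$. By the triangle inequality, the same holds for
every $z\in\Z^d$. Part (iii) now follows from
$P_R=\sum_yP_L(y)P_{R-L}(\cdot-y)$ and dominated convergence.
\end{proof}

\end{document}
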